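\documentclass[parskip=half]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[noadjust]{cite}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cLiso}{\mathcal{L}_{\mathrm{iso}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\embeds}{\hookrightarrow}
\newcommand{\defn}{\coloneqq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
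\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Extrapolated elliptic regularity by conjugation with Bessel potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the \emph{extrapolated elliptic regularity}
  theorem of Meinlschmidt and Rehberg. It concerns divergence form
  operators with mixed boundary conditions on nonsmooth domains, and it
  carries invertibility from $W^{1,p}_D(\Omega)$ to the neighbouring
  Bessel potential and Slobodetskii spaces, with bounds uniform in the
  data. We conjugate the given inverse with $(1-\Delta)^{s/2}$ and correct
  the result by a Neumann series. Besides classical facts about function
  spaces on $\R^d$, the proof quotes only the Jonsson--Wallin trace
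  theorem.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded and possibly quite rough domain, and
let $D$ be a closed part of its boundary. Consider the operator
\begin{equation}\label{eq:A}
  A=-\nabla\cdot\rho\nabla-\nabla\cdot\beta_{\dive}+\beta_g\cdot\nabla
  +\eta+\tr_E^*\varrho\tr_E
\end{equation}
with a Dirichlet condition on $D$. The last term is a Robin or interface
term on a set $E\subseteq\overline\Omega$ of codimension one. Suppose that,
for one $p\in(1,\infty)$ and one $\lambda\in\C$, this operator provides a
topological isomorphism
\begin{equation}\label{eq:hyp}
  A+\lambda\in\cLiso\bigl(W^{1,p}_D(\Omega)\to W^{-1,p}_D(\Omega)\bigr).
\end{equation}
Meinlschmidt and Rehberg~\cite[Thm.~3.9]{MR} showed that then
\begin{equation}\label{eq:concl}
  A+\lambda\in\cLiso\bigl(X^{1+s,p}_D(\Omega)\to X^{s-1,p}_D(\Omega)\bigr)
  \qquad(|s|<\bar s)
\end{equation}
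for some $\bar s>0$, provided that $\rho$, $\beta_{\dive}$ and $\beta_g$
are multipliers on Bessel potential spaces of a small positive order. Here
$X$ is the Bessel potential scale $H$ or the Slobodetskii scale $W$, and
both $\bar s$ and the inverses are controlled uniformly in the data. In
this note we prove their theorem, with the same hypotheses and the same
conclusion, by a more direct argument.

Earlier results of the type~\eqref{eq:concl} for mixed boundary conditions,
due to Jochmann~\cite{Joch} and to Haller-Dintelmann, Meinlschmidt and
Wollner~\cite{HMW}, start from the Hilbert space case. General $p$ matters
because~\eqref{eq:hyp} is available for some $p>d=3$ in many realistic
geometries~\cite{DKR}. This is the case which is applied in~\cite{MR} to the
van Roosbroeck system; we do not revisit that application. The proof
of~\eqref{eq:concl} in~\cite{MR} draws on three groups of results:
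\begin{enumerate}[(i)]
\item Sneiberg's stability theorem~\cite{Sneiberg} in the quantitative form
  of~\cite{ABES}. This is the usual route to such statements; see~\cite{MS}
  for a recent example.
\item The interpolation theorem of Bechtel and Egert~\cite[Thm.~1.2]{BE}
  for the spaces $X^{\sigma,p}_D(\Omega)$, together with duality and
  reiteration. It rests on Rychkov's extension theorem~\cite{Rychkov} and
  on the trace theorem of Jonsson and Wallin~\cite{JW}.
\item Sickel's multiplier theorem~\cite{Sickel} and a theorem of
  Netrusov~\cite[Thm.~10.1.1]{AH}, which serve to define $A$ on the
  fractional spaces.
\end{enumerate}
Of these we keep only the Jonsson--Wallin theorem, which already underlies
the definition of the spaces in~\eqref{eq:concl}.

\subsubsection*{Motivation and idea of the proof}

On $\R^d$, the operator $J^s=(1-\Delta)^{s/2}$ shifts the Bessel scale
isometrically. If $L$ is bounded on a piece of this scale, then
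$J^sLJ^{-s}-L=O(s)$ by the Schwarz lemma. So if $B$ inverts $L$ at one
order of smoothness, then $J^{-s}BJ^s$ inverts it, up to an error $O(s)$,
at the order shifted by $s$. A Neumann series removes the error.

To do the same on $\Omega$, we need one extension operator for all orders
near~$1$. Reflection is of no help, because bi-Lipschitz charts do not
preserve smoothness above order~$1$. Instead, we continue a function to the
exterior by the Jonsson--Wallin extension of its own boundary values:
\begin{equation}\label{eq:E}
  \cE u\defn\chi u+(1-\chi)\ext_{\partial\Omega}\tr_{\partial\Omega}u,
  \qquad\chi\defn\mathbf 1_\Omega .
\end{equation}
The two pieces have no jump across $\partial\Omega$. Boundedness of $\cE$
therefore reduces to the fact that $\chi$ is a multiplier in small orders.
That fact is needed anyway to define $A$, and it has a short proof. Thus a
single estimate for $\chi$ replaces the theorems of Rychkov, Sickel and
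Netrusov.

The ingredients have well-known ancestors. The Schwarz lemma is also the
mechanism behind Sneiberg's theorem and the commutator estimates of Rochberg
and Weiss~\cite{RW}, and perturbation by conjugation is familiar from Combes
and Thomas~\cite{CT}. The multiplier property of $\chi$ is a special case of
results in~\cite{FJ,Sickel}, and its reduction to a Hardy inequality is
Strichartz's argument for the half-space~\cite{Strichartz}. The projection
$P_D$ below is used as in~\cite[Lem.~3.1]{BE}, and extending through
boundary values is a classical device for smooth domains. Our contribution
is the observation that these elementary tools suffice in the full
generality of~\cite{MR}.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes the setting, lists everything that we quote,
and draws two consequences from the geometry. Section~\ref{sec:main}
contains four lemmas followed by the main result, Theorem~\ref{thm:main}.

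\section{Preliminaries}\label{sec:prelim}

We fix $d\ge2$, $p\in(1,\infty)$ and $0<\tau<\min(\frac1p,\frac1{p'})$. The
letter $q$ stands for either $p$ or $p'$, so that
\begin{equation}\label{eq:range}
  \tau q<1\qquad\text{and}\qquad\tfrac1q<1-\tau<1+\tau<1+\tfrac1q .
\end{equation}
We write $\cH$ for the $(d-1)$-dimensional Hausdorff measure and $m_rh(x)$
for the mean of $h$ over the ball $B_r(x)$. Dual spaces consist of
antilinear functionals. Unless stated otherwise, constants hidden in
$\lesssim$ and $\approx$ depend only on $d,p,\tau,\Omega,D,E$ and on
auxiliary exponents, but never on the coefficients of $A$ or on $s$.

\subsection{Assumptions}

A set $F\subset\R^d$ is a \emph{$(d-1)$-set} if
$\cH(F\cap B_r(x))\approx r^{d-1}$ for $x\in F$ and $0<r\le1$. If $F$ is
bounded, the upper bound then holds for all $x\in\R^d$ and $r>0$. The
following is the geometric setting of~\cite{MR}.

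\begin{assu}[Geometry]\label{ass:geo}
  The set $\Omega\subset\R^d$ is a bounded domain, and there is $\gamma>0$
  with $|B_r(x)\cap\Omega|\ge\gamma|B_r(x)|$ for $x\in\Omega$ and
  $0<r\le1$. Further:
  \begin{enumerate}[(i)]
  \item $D\subseteq\partial\Omega$ is a closed $(d-1)$-set.
  \item Each $x\in\overline{\partial\Omega\setminus D}$ has an open
    neighbourhood $U$ and a bi-Lipschitz map $\phi_x$ of $U$ onto
    $(-1,1)^d$ with $\phi_x(x)=0$ and
    $\phi_x(U\cap\Omega)=(-1,0)\times(-1,1)^{d-1}$.
  \end{enumerate}
\end{assu}

By continuity, the density bound also holds for $x\in\overline\Omega$. By
compactness, $\partial\Omega$ is the union of $D$ and finitely many of the
sets $\phi_x^{-1}(\{0\}\times[-\frac12,\frac12]^{d-1})$. Hence
$\partial\Omega$ is a $(d-1)$-set. This is our only use of the charts. Put
\[
  \delta(x)\defn\dist(x,\partial\Omega),\qquad
  Ih(x)\defn\int_{\R^d}|x-y|^{\tau-d}h(y)\dd y .
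\]

\begin{lemma}\label{lem:layer}
  \begin{enumerate}[(i)]
  \item For $h\in C_c^\infty(\R^d)$ we have
    $\bigl|\int_\Omega\partial_jh\bigr|
    \lesssim\int_{\partial\Omega}|h|\dd\cH$.
  \item For $\tau<a<1$ we have $I(\delta^{-a})\lesssim\delta^{\tau-a}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $N_t\defn\{\delta<t\}$. If $t\le1$ and $x\in N_t$, then
  $\cH(\partial\Omega\cap B_{2t}(x))\gtrsim t^{d-1}$. Multiplying by
  $|h(x)|$ and integrating, we obtain from Fubini's theorem that
  \begin{equation}\label{eq:layer}
    \int_{N_t}|h|\lesssim t\int_{\partial\Omega}m_{2t}|h|\dd\cH
    \qquad(0<t\le1).
  \end{equation}

  (i) Let $\chi_t$ be the mollification of $\chi$ at radius $t$. Then
  $|\nabla\chi_t|\lesssim t^{-1}\mathbf 1_{N_t}$, so
  $|\int\chi_t\,\partial_jh|\lesssim t^{-1}\int_{N_t}|h|$.
  Apply~\eqref{eq:layer} and let $t\to0$.

  (ii) For all $x$, $r$ and $t$ we have
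  $|N_t\cap B_r(x)|\lesssim\min(t,r)\,r^{d-1}$. This is trivial for
  $t\ge r$, follows from $|N_t|\lesssim t^d$ for $1\le t\le r$, and
  otherwise follows from~\eqref{eq:layer} with $h=\mathbf 1_{B_r(x)}$.
  Integration against $t^{-a-1}\dd t$ gives
  $m_r(\delta^{-a})\lesssim r^{-a}$. For $r\le\delta(x)/2$ we also have
  $m_r(\delta^{-a})(x)\lesssim\delta(x)^{-a}$. Therefore
  \[
    I(\delta^{-a})(x)\approx\int_0^\infty r^{\tau-1}m_r(\delta^{-a})(x)\dd r
    \lesssim\int_0^\infty r^{\tau-1}\max\bigl(r,\delta(x)\bigr)^{-a}\dd r
    \approx\delta(x)^{\tau-a}.\qedhere
  \]
\end{proof}

\subsection{Function spaces}

Spaces written without a domain are taken over $\R^d$. Let
$J^z\defn(1-\Delta)^{z/2}$ for $z\in\C$. The Bessel potential space
$H^{\sigma,q}$ has the norm $\|u\|_{\sigma,q}\defn\|J^\sigma u\|_{L^q}$, and
$H^{-\sigma,q}$ is the dual of $H^{\sigma,q'}$. For noninteger $\sigma>0$,
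$W^{\sigma,q}$ is the Slobodetskii space and $W^{-\sigma,q}$ is the dual of
$W^{\sigma,q'}$. For integer orders, $W$ and $H$ coincide. Let
$X\in\{H,W\}$. We use the following classical facts, for which we refer
to~\cite[Chs.~IV,~V]{Stein} and~\cite[Ch.~2]{Triebel}.

\begin{enumerate}[(F1)]
\item Both $C_c^\infty$ and the Schwartz space $\cS$ are dense in
  $X^{\sigma,q}$, and $X^{\sigma,q}$ embeds into the $H$- and $W$-spaces of
  any smaller order with the same $q$. Moreover
  $H^{1/q,q}\embeds L^{qd/(d-1)}$, and
  $\|u\|_{1+\sigma,q}\approx\|u\|_{\sigma,q}+\|\nabla u\|_{\sigma,q}$ for
  $u\in\cS'$.
\item For $0<\sigma<d$, the operator $J^{-\sigma}$ is convolution with a
  positive kernel that is $\lesssim|x|^{\sigma-d}$. For $t\in\R$, Mikhlin's
  theorem gives $\|J^{it}\|_{L^q\to L^q}\lesssim(1+|t|)^d$.
\item For $k=\pm1$ and $0<|s|<1$, real interpolation gives
  $(H^{k,q},H^{k+2s,q})_{1/2,q}=W^{k+s,q}$, with constants of norm
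  equivalence that may depend on $s$.
\item (Strichartz~\cite[Thm.~2.3]{Strichartz}.) For $f\in L^q$ we have
  $\|f\|_{\tau,q}\approx\|f\|_{L^q}+\|\cD f\|_{L^q}$, both sides being
  finite or infinite together, where
  \[
    \cD f(x)\defn\biggl(\int_0^\infty\Bigl(\frac1{|B_r(x)|}\int_{B_r(x)}
    |f(y)-f(x)|\dd y\Bigr)^2\frac{\mathrm dr}{r^{1+2\tau}}\biggr)^{1/2}.
  \]
\end{enumerate}

We quote one more result. For this formulation of it, see
also~\cite[Prop.~2.10]{BE}.

\begin{proposition}[{Jonsson--Wallin~\cite[Thm.~VII.1, Prop.~VIII.1]{JW}}]
  \label{prop:JW}
  Let $F$ be a $(d-1)$-set and $\frac1q<\sigma<1+\frac1q$. For
  $u\in H^{\sigma,q}$, the limit $\tr_Fu\defn\lim_{r\to0}m_ru$ exists
  $\cH$-a.e.\ on $F$. The operator $\tr_F$ is bounded from $H^{\sigma,q}$
  to the Besov space $B^{\sigma-1/q}_{q,q}(F)\embeds L^q(F;\cH)$. It has a
  bounded linear right inverse $\ext_F$ which does not depend on $\sigma$
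  or $q$.
\end{proposition}

Consequently, $P_F\defn1-\ext_F\tr_F$ is a bounded projection of
$H^{\sigma,q}$ onto the kernel of $\tr_F$. (For $F=\emptyset$ we put
$P_F\defn1$.)

\begin{definition}[Spaces on $\Omega$]
  For $\sigma>0$, let $X^{\sigma,q}(\Omega)$ be the space of restrictions to
  $\Omega$ of functions in $X^{\sigma,q}$. For $\frac1q<\sigma<1+\frac1q$,
  let $X^{\sigma,q}_D(\Omega)$ be the space of restrictions of those
  $u\in X^{\sigma,q}$ with $\tr_Du=0$. Both carry the quotient norm, and
  $X^{-\sigma,q'}_D(\Omega)$ is the dual of $X^{\sigma,q}_D(\Omega)$.
\end{definition}

Traces on subsets of $\overline\Omega$ depend only on the values in
$\Omega$. This is known, compare~\cite[Thm.~8.7]{BMMM}, and quickly proved.

\begin{lemma}\label{lem:local}
  Let $F\subseteq\overline\Omega$ be a $(d-1)$-set. If $u\in H^{1-\tau,q}$
  vanishes a.e.\ on $\Omega$, then $\tr_Fu=0$.
\end{lemma}

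\begin{proof}
  Put $\sigma=1-\tau$. For $w=J^{-\sigma}g$ with $g\in L^q$, (F2) shows that
  $m_r|w|$ is dominated by the continuous function
  $m_rJ^{-\sigma}|g|=J^{-\sigma}m_r|g|$. So Proposition~\ref{prop:JW} gives
  $\|m_r|w|\|_{L^q(F)}\lesssim\|w\|_{\sigma,q}$, uniformly in $r$. Now let
  $u_n\in C_c^\infty$ tend to $u$ in $H^{\sigma,q}$. For $y\in F$,
  \[
    |u_n(y)|=\lim_{r\to0}\frac1{|B_r(y)\cap\Omega|}
    \int_{B_r(y)\cap\Omega}|u_n-u|
    \le\gamma^{-1}\liminf_{r\to0}m_r|u_n-u|(y).
  \]
  By Fatou's lemma,
  $\|\tr_Fu_n\|_{L^q(F)}\lesssim\|u_n-u\|_{\sigma,q}\to0$.
\end{proof}

\subsection{Operators}

Let $\cM^{\tau,q}$ be the space of functions $\omega\colon\Omega\to\C$ for
which $f\mapsto\omega f$ is bounded on $H^{\tau,q}(\Omega)$, equipped with
the operator norm.

\begin{assu}[Coefficients]\label{ass:coeff}
  All entries of $\rho\colon\Omega\to\C^{d\times d}$ and of
  $\beta_{\dive},\beta_g\colon\Omega\to\C^d$ lie in
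  $\cM^{\tau,p}\cap\cM^{\tau,p'}$. Further, $\eta\in L^d(\Omega)$, the set
  $E\subseteq\overline\Omega$ is a $(d-1)$-set,
  $\varrho\in L^\infty(E;\cH)$ and $\lambda\in\C$. We denote by $M$ the sum
  of $|\lambda|$ and all these norms.
\end{assu}

For $u\in H^{1,p}$ and $v\in H^{1,p'}$ set
\[
  \fa(u,v)\defn\int_\Omega(\rho\nabla u+u\beta_{\dive})\cdot\overline{\nabla v}
  +\bigl(\beta_g\cdot\nabla u+(\eta+\lambda)u\bigr)\overline v\dd x
  +\int_E\varrho\,\tr_Eu\,\overline{\tr_Ev}\dd\cH .
\]
The proof of Lemma~\ref{lem:A} will show that this form is well defined and
bounded. By Lemma~\ref{lem:local} it depends only on $u|_\Omega$ and
$v|_\Omega$. The operator $A$ in~\eqref{eq:A} is defined through
\[
  A_\lambda\defn A+\lambda\colon W^{1,p}_D(\Omega)\to W^{-1,p}_D(\Omega),
  \qquad
  \bigl\langle A_\lambda(u|_\Omega),v|_\Omega\bigr\rangle\defn\fa(u,v).
\]

\section{Extrapolation of elliptic regularity}\label{sec:main}

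We begin with the estimate on $\R^d$ that drives the proof. For an operator
$T$ we write $T_s\defn J^sTJ^{-s}$.

\begin{lemma}[Conjugation]\label{lem:conj}
  Let $k,l\in\R$, and let $T\colon\cS\to\cS'$ be linear with
  $\|Tf\|_{l+s,q}\le K\|f\|_{k+s,q}$ for $s=\pm\tau$ and $f\in\cS$. Then,
  for $|s|\le\tau$, $T$ extends to an operator
  $H^{k+s,q}\to H^{l+s,q}$ of norm $\lesssim K$, and
  \[
    \|T_s-T\|_{H^{k,q}\to H^{l,q}}\lesssim K|s| .
  \]
\end{lemma}

\begin{proof}
  Take $f,g\in\cS$ with $\|f\|_{k,q}=\|g\|_{-l,q'}=1$, and consider the
  entire function
  \[
    \Phi(z)\defn e^{z^2}\bigl\langle TJ^{-z}f,J^{\bar z}g\bigr\rangle .
  \]
  By (F2), the pairing grows at most polynomially in $\Im z$ on the strip
  $|\Re z|\le\tau$, and on the two boundary lines it is
  $\lesssim K(1+|\Im z|)^{2d}$. So $\Phi$ is bounded on the strip, and the
  maximum principle gives $|\Phi|\lesssim K$ there. The Schwarz lemma on the
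  disc $|z|\le\tau$ yields $|\Phi(s)-\Phi(0)|\lesssim K|s|$. Both claims
  follow, since $\langle T_sf,g\rangle=e^{-s^2}\Phi(s)$.
\end{proof}

By density, these extensions agree wherever two of them are defined. The
next lemma is the estimate for $\chi$ announced in the introduction.

\begin{lemma}\label{lem:chi}
  Multiplication by $\chi$ is bounded on $H^{\tau,q}$, and it extends from
  $L^q$ to a bounded operator on $H^{-\tau,q}$.
\end{lemma}

\begin{proof}
  The second claim follows from the first, for $q'$, by duality. Since
  $\chi$ is constant on $B_r(x)$ for $r\le\delta(x)$, we have
  \[
    \cD(\chi f)(x)\le\cD f(x)
    +|f(x)|\Bigl(\int_{\delta(x)}^\infty\frac{\mathrm dr}{r^{1+2\tau}}\Bigr)^{1/2}
    \lesssim\cD f(x)+\delta(x)^{-\tau}|f(x)| .
  \]
  In view of (F4) and (F2), it remains to prove the Hardy inequality
  $\|\delta^{-\tau}Ig\|_{L^q}\lesssim\|g\|_{L^q}$ for $g\ge0$. This is a
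  Schur test. As $\tau q<1$, we can choose $a\in(\tau,1)$ such that
  $b\defn\tau+a(q-1)<1$. H\"older's inequality and
  Lemma~\ref{lem:layer}~(ii) give
  \[
    (Ig)^q\le\bigl(I(\delta^{-a})\bigr)^{q-1}I\bigl(\delta^{a(q-1)}g^q\bigr)
    \lesssim\delta^{\tau q-b}\,I\bigl(\delta^{b-\tau}g^q\bigr).
  \]
  By the symmetry of $I$ and the same lemma, now with exponent $b$,
  \[
    \int\delta^{-\tau q}(Ig)^q
    \lesssim\int I(\delta^{-b})\,\delta^{b-\tau}g^q\lesssim\int g^q .
    \qedhere
  \]
\end{proof}

We now pass between $\Omega$ and $\R^d$. Call $(X,s)$ \emph{admissible} if
$X=H$ and $|s|\le\tau$, or if $X=W$ and $0<|s|\le\tau/2$.

\begin{lemma}[Extension]\label{lem:RS}
  There are linear operators $R$ and $S$ with $RS=1$ and $(Sf)|_\Omega=f$
  such that
  \[
    R\colon X^{1+s,q}\to X^{1+s,q}_D(\Omega),\qquad
    S\colon X^{1+s,q}_D(\Omega)\to X^{1+s,q}
  \]
  are bounded for all admissible $(X,s)$. For $X=H$ their norms are
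  $\lesssim1$.
\end{lemma}

\begin{proof}
  Let first $s=\pm\tau$. For $w,\psi\in C_c^\infty$,
  Lemma~\ref{lem:layer}~(i) gives
  \[
    \bigl|\langle\partial_j(\chi w)-\chi\partial_jw,\psi\rangle\bigr|
    =\Bigl|\int_\Omega\partial_j(w\overline\psi)\Bigr|
    \lesssim\int_{\partial\Omega}|\tr_{\partial\Omega}w|\,|\psi|\dd\cH .
  \]
  The outer terms are continuous in $w\in H^{1+s,q}$ by Lemma~\ref{lem:chi}
  and Proposition~\ref{prop:JW}, so the inequality between them holds for
  all such $w$. If $\tr_{\partial\Omega}w=0$, it shows that
  $\nabla(\chi w)=\chi\nabla w$, and then
  \[
    \|\chi w\|_{1+s,q}\approx\|\chi w\|_{s,q}+\|\chi\nabla w\|_{s,q}
    \lesssim\|w\|_{1+s,q}.
  \]
  Taking $w=P_{\partial\Omega}u$, we see that the operator
  $\cE=1-(1-\chi)P_{\partial\Omega}$ from~\eqref{eq:E} is bounded on
  $H^{1\pm\tau,q}$. So is $P_D$. By Lemma~\ref{lem:conj} and (F3), both are
  bounded on $X^{1+s,q}$ for all admissible $(X,s)$, uniformly in $s$ if
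  $X=H$.

  By~\eqref{eq:E} and Lemma~\ref{lem:local}, $\cE u$ depends only on
  $u|_\Omega$. We may thus define
  \[
    Ru\defn(P_Du)|_\Omega,\qquad S(u|_\Omega)\defn\cE u,
  \]
  and these operators are bounded for the quotient norms. Finally, let
  $\tr_Du=0$. Since $\cE u=u$ on $\Omega$, Lemma~\ref{lem:local} gives
  $\tr_D\cE u=0$. Hence $P_D\cE u=\cE u$, and so $RS=1$.
\end{proof}

As $R$ is onto, $R(\cS)\subset H^{1+\tau,q}_D(\Omega)$ is dense in every
admissible $X^{1+s,q}_D(\Omega)$. The dual spaces are therefore nested like
their counterparts on $\R^d$. The case $q=p'$ of the lemma provides bounded
adjoints
\[
  R^*\colon X^{s-1,p}_D(\Omega)\to X^{s-1,p},\qquad
  S^*\colon X^{s-1,p}\to X^{s-1,p}_D(\Omega),\qquad S^*R^*=1 .
\]

\begin{lemma}\label{lem:A}
  For admissible $(X,s)$, the operator $A_\lambda$ is bounded from
  $X^{1+s,p}_D(\Omega)$ to $X^{s-1,p}_D(\Omega)$, by restriction if $s\ge0$
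  and by unique continuous extension if $s<0$. For $X=H$ its norm is
  $\lesssim M$.
\end{lemma}

\begin{proof}
  Let $\omega$ be the constant $\lambda$ or an entry of $\rho$,
  $\beta_{\dive}$ or $\beta_g$. For $f\in H^{\tau,q}$ and any extension
  $h\in H^{\tau,q}$ of $\omega f|_\Omega$, we have $\chi\omega f=\chi h$.
  So Lemma~\ref{lem:chi} gives
  $\|\chi\omega f\|_{\tau,q}\lesssim M\|f\|_{\tau,q}$. Using this for $q=p$
  and for $q=p'$, we find
  \begin{equation}\label{eq:omega}
    \Bigl|\int_\Omega\omega f\overline g\Bigr|
    \lesssim M\|f\|_{s,p}\|g\|_{-s,p'}\qquad(f,g\in\cS,\ s=\pm\tau).
  \end{equation}
  By Lemma~\ref{lem:conj} this also holds for $s=0$, whence
  $\omega\in L^\infty(\Omega)$. Next, $H^{1-\tau,q}\embeds L^{qd/(d-1)}$
  by~\eqref{eq:range} and (F1). H\"older's inequality and
  Proposition~\ref{prop:JW} thus give
  \[
    \int_\Omega|\eta uv|+\int_E|\varrho\,\tr_Eu\,\tr_Ev|\dd\cH
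    \lesssim M\|u\|_{1-\tau,p}\|v\|_{1-\tau,p'} .
  \]
  All other terms of $\fa(u,v)$ have the form~\eqref{eq:omega} with
  $f\in\{u,\partial_ju\}$ and $g\in\{v,\partial_iv\}$. Hence $\fa$ is
  bounded on $H^{1,p}\times H^{1,p'}$, and the operator $\widehat A$ given
  by $\langle\widehat Au,v\rangle\defn\fa(u,v)$ satisfies
  $\|\widehat Au\|_{s-1,p}\lesssim M\|u\|_{1+s,p}$ for $u\in\cS$ and
  $s=\pm\tau$. By Lemma~\ref{lem:conj} and (F3), $\widehat A$ is bounded
  from $X^{1+s,p}$ to $X^{s-1,p}$ for all admissible $(X,s)$, with norm
  $\lesssim M$ if $X=H$. Since $A_\lambda=S^*\widehat AS$ on
  $W^{1,p}_D(\Omega)$, the claim follows from Lemma~\ref{lem:RS}.
\end{proof}

We can now state and prove the theorem of~\cite{MR}.

\begin{theorem}[Extrapolated elliptic regularity]\label{thm:main}
  Let $p\in(1,\infty)$ and $0<\tau<\min(\frac1p,\frac1{p'})$, and let
  Assumptions~\ref{ass:geo} and~\ref{ass:coeff} hold. Suppose that
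  \[
    A+\lambda\in\cLiso\bigl(W^{1,p}_D(\Omega)\to W^{-1,p}_D(\Omega)\bigr),
  \]
  and let $\kappa$ be the norm of the inverse. Then, with
  $\bar s\defn c/(1+\kappa M)$ and for both $X\in\{H,W\}$,
  \[
    A+\lambda\in\cLiso\bigl(X^{1+s,p}_D(\Omega)\to X^{s-1,p}_D(\Omega)\bigr)
    \qquad(|s|<\bar s),
  \]
  and the inverse has norm at most $C\kappa$. The constants
  $c\in(0,\tau/2]$ and $C$ depend only on $d,p,\tau,\Omega,D,E$, except that
  for $X=W$ the constant $C$ may also depend on $s$.
\end{theorem}

\begin{proof}
  \emph{The Bessel scale.} We move the problem to $\R^d$ by setting
  \[
    L\defn R^*A_\lambda R,\qquad Q\defn SR,\qquad Q^*\defn R^*S^*,\qquad
    B\defn SA_\lambda^{-1}S^* .
  \]
  The hypothesis gives $\|B\|_{H^{-1,p}\to H^{1,p}}\lesssim\kappa$. From
  $RS=1$ and $S^*R^*=1$ we get $BL=Q$ on $H^{1,p}$ and $LB=Q^*$ on
  $H^{-1,p}$. By Lemmas~\ref{lem:RS} and~\ref{lem:A}, the operators $L$,
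  $Q$ and $Q^*$ satisfy the hypothesis of Lemma~\ref{lem:conj} with
  $(k,l)=(1,-1)$, $(1,1)$ and $(-1,-1)$, respectively. So for $|s|\le\tau$,
  \begin{equation}\label{eq:small}
    \|L_s-L\|\lesssim M|s|,\qquad
    \|Q_s-Q\|+\|(Q^*)_s-Q^*\|\lesssim|s| .
  \end{equation}
  Our approximate inverse is
  \[
    G\defn RJ^{-s}BJ^sR^*\colon H^{s-1,p}_D(\Omega)\to H^{1+s,p}_D(\Omega),
    \qquad\|G\|\lesssim\kappa .
  \]
  Using $R^*A_\lambda=LS$ and $1=RQS$ in the first line, and
  $A_\lambda R=S^*L$ and $1=S^*Q^*R^*$ in the second, we compute
  \begin{align*}
    GA_\lambda-1&=RJ^{-s}\bigl[BL_s-Q_s\bigr]J^sS,\\
    A_\lambda G-1&=S^*J^{-s}\bigl[L_sB-(Q^*)_s\bigr]J^sR^* .
  \end{align*}
  The brackets equal $B(L_s-L)-(Q_s-Q)$ and $(L_s-L)B-((Q^*)_s-Q^*)$.
  By~\eqref{eq:small}, both right-hand sides therefore have norm
  $\lesssim(1+\kappa M)|s|$, on $H^{1+s,p}_D(\Omega)$ and on
  $H^{s-1,p}_D(\Omega)$ respectively. Choose $c\le\tau/2$ so small that
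  these norms are at most $\frac12$ for $|s|\le2\bar s$. Then $GA_\lambda$
  and $A_\lambda G$ are invertible by the Neumann series. Hence $A_\lambda$
  is an isomorphism for $X=H$ and $|s|\le2\bar s$, and its inverse
  $(GA_\lambda)^{-1}G$ has norm at most $2\|G\|\lesssim\kappa$.

  \emph{The Slobodetskii scale.} Let $0<|s|<\bar s$. By the first part,
  $SA_\lambda^{-1}S^*$ maps $H^{t-1,p}$ to $H^{1+t,p}$ with norm
  $\lesssim\kappa$, for $t=0$ and for $t=2s$. These two operators are
  consistent, because the spaces are nested and $A_\lambda$ is injective on
  the larger one. By (F3), $SA_\lambda^{-1}S^*$ maps $W^{s-1,p}$ to
  $W^{1+s,p}$. Thus
  \[
    A_\lambda^{-1}=R\,(SA_\lambda^{-1}S^*)\,R^*
  \]
  maps $W^{s-1,p}_D(\Omega)$ to $W^{1+s,p}_D(\Omega)$ with norm at most
  $C\kappa$. Lemma~\ref{lem:A} gives boundedness of $A_\lambda$ in the
  opposite direction, which finishes the proof.
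\end{proof}

\begin{rem}
  \begin{enumerate}[(i)]
  \item The bounds on $\bar s$ and on the inverses involve the operator only
    through $M$ and $\kappa$. This is the uniformity asserted
    in~\cite[Thm.~3.9]{MR}, where we read $\|A+\lambda\|^{-1}$ as the norm
    of the inverse.
  \item For $X=W$, the dependence of $C$ on $s$ enters only through the norm
    equivalence in (F3). It reflects the degeneration of the Slobodetskii
    norms near integer orders, and it is likewise present in the
    interpolation identities used in~\cite{MR}.
  \item The operator $\cE$ does less than Rychkov's, since it needs a
    $(d-1)$-regular boundary and is only used for orders near $1$. Both
    restrictions are harmless here: the first is part of the setting, and
    the second is all that the theorem requires.
  \end{enumerate}
\end{rem}

\end{document}
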